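\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\Gm}{\mathbf{G}_m}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}

\title[Quasiaffineness of flat group spaces]{Quasiaffineness of flat group spaces with affine fibers in characteristic zero}
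\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the representability problem for groups with affine fibers in characteristic zero: over any $\Q$-scheme, a flat, separated, finitely presented group algebraic space with affine fibers is a quasiaffine scheme. Raynaud proved quasiaffineness for smooth group schemes with connected affine fibers over a normal base, and showed that representability fails in characteristic two.

Over a normal base, we use a logarithm to show that the characteristic polynomial map is affine near the unipotent class. It follows that some power map $g\mapsto g^k$ factors through an affine scheme, and this property carries over to arbitrary bases.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a scheme and $\pi:G\to S$ a flat, separated, finitely presented group algebraic space, which we call a \emph{group space} for short. Groups constructed by descent, by taking quotients or by Artin's criteria are a priori only algebraic spaces, and it is a basic problem to decide when they are schemes. If the fibers of $G$ are affine, one can ask for more: that the canonical map to the affine hull
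\[j:G\longrightarrow \ol G:=\Spec_S\pi_*\O_G\]
be an open immersion, that is, that $G$ be quasiaffine over $S$.

Over a Dedekind base such a $G$ is even affine, by work of Anantharaman and Raynaud \cite{ana}. In higher dimension, Raynaud \cite[VII.2.2]{ray} proved quasiaffineness when $S$ is normal, $G$ is smooth with connected fibers, and $G$ is \emph{already known to be a scheme}. He also showed that the last assumption cannot be dropped in general: over a regular two-dimensional base of characteristic $2$, the quotient of $\Ga^2$ by a closed \'etale subgroup need not be a scheme \cite[X.14]{ray}.

These results leave open what happens in characteristic zero. We show that none of the additional assumptions is needed there.

\begin{thm}\label{thm main}
Let $S$ be a $\Q$-scheme and $G$ a group space over $S$ with affine fibers.
\begin{enumerate}
\item $G$ is quasiaffine over $S$. In particular, $G$ is a scheme.
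\item If $S$ is quasicompact, then for some $k\geq1$ the power map $\psi_k:g\mapsto g^k$ admits a factorization
\[\begin{tikzcd}
G\arrow{rr}{\psi_k}\arrow[dr,hook,swap,"j"]&&G.\\
&\ol G\arrow[ru,swap,"h"]&
\end{tikzcd}\]
\end{enumerate}
\end{thm}

The base may be nonnormal or nonreduced, and the fibers may be disconnected. If $S$ is noetherian, it is enough that the fibers over the generic points be affine (Corollary \ref{cor fibers}). As far as we know, the representability is new even over regular bases, and the quasiaffineness in this generality is new even for group schemes. Flatness is necessary, and $G$ need not be affine; in fact $\ol G$ need not be flat (see \S\ref{sect examples}). We make no claim about groups with nonaffine fibers.

Quasiaffineness of the diagonal is a common hypothesis in the theory of stacks, for example in Tannaka duality \cite{hr}. The theorem verifies it for gerbes:

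\begin{cor}\label{cor stacks}
Let $\cX$ be a quasiseparated algebraic stack over $\Q$ whose inertia is flat, separated and finitely presented, with affine fibers. Then the diagonal of $\cX$ is quasiaffine.
\end{cor}

Part (2) also locates the obstruction to affineness:

\begin{cor}\label{cor affine}
Let $G$ be as in Theorem \ref{thm main}. Then $G$ is affine over $S$ if and only if every $\psi_k$ is an affine morphism. If $G$ is commutative with connected fibers, this holds if and only if every torsion subgroup $G[k]$ is affine over $S$.
\end{cor}

The main construction is roughly the following. Suppose $S$ is normal and choose a faithful representation $\rho$ of the generic fiber, of rank $n$. Although $\rho$ need not extend to a representation on a vector bundle, its characteristic polynomial extends to a map $p$ from $G$ to a space of polynomials. The fiber of $p$ over $(T-1)^n$ consists of the unipotent elements, and there the logarithm identifies $G$ with part of its Lie algebra. Nearby the logarithm is transcendental, but only as a function of the eigenvalues: by the Cayley--Hamilton theorem, $\log\rho(g)$ is a \emph{polynomial} in $\rho(g)$ whose coefficients are power series in $p(g)$. It therefore becomes algebraic once we complete the target of $p$, and we conclude by flat descent that $p$ is affine near $(T-1)^n$.

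Two points require care. The first is that $\rho$ gives no direct control over the fibers of $G$ in codimension $\geq2$. We identify the logarithm on those fibers by testing along arcs, where $G$ is known to be linear. The second is that over a nonnormal base we have no map $p$, and we cannot simply descend quasiaffineness from the normalization. Instead we first prove part (2) over normal bases. It implies that $\psi_k$ kills higher cohomology, and this statement is stable under extensions of coherent sheaves on the base.

The technique of proving that a map is quasiaffine by means of transcendental coordinates which exist only locally on its target is used for mixed period maps by Bakker--Brunebarbe--Tsimerman \cite[\S\S3.1, 4.1]{bbt}. They work with definable analytic functions where we use a completion. For a single reductive group, the comparison between neighborhoods of the unipotent variety and of the nilpotent cone is classical (see for instance \cite{br}). The d\'evissage in \S\ref{sect general} follows the proof of Chevalley's affineness theorem \cite[II.6.7.1]{ega}.

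\subsection{Outline}
In \S\ref{sect setup} we extend characteristic polynomials over normal bases and set up logarithms. In \S\ref{sect log} we prove that $p$ is affine near the unipotent class. In \S\ref{sect proof} we prove Theorem \ref{thm main} and its corollaries, and give the examples.

\subsection{Notation}
From now on all schemes and algebraic spaces are over $\Q$, so group spaces are smooth by Cartier's theorem. We write $\fg$ for the Lie algebra of $G$, viewed as the total space of a vector bundle on $S$. A representation is \emph{faithful} if it is a closed immersion. The letter $F$ always denotes an algebraically closed field. We use Zariski's main theorem for algebraic spaces \cite[Th\'eor\`eme A.2]{lmb}: a separated quasifinite morphism is quasiaffine. For standard facts on limits and descent we refer to \cite{stacks}.

\section{Setup for the construction of the logarithm}\label{sect setup}

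This section has three parts. The first recalls the theory over a discrete valuation ring, the second uses it to extend characteristic polynomials, and the third gives polynomial formulas for logarithms.

\subsection{Groups over arcs}

The following known results are all we need about the representability of groups.

\begin{thm}\label{thm dvr}
Let $V$ be a discrete valuation ring and $G$ a group space over $V$ with affine generic fiber.
\begin{enumerate}
\item $G$ is an affine scheme \cite[Th\'eor\`eme 4.B and Proposition 2.3.1]{ana}.
\item There is a faithful representation $\tau:G\to\GL_{m,V}$ \cite[1.4.5]{bt}.
\item Every representation of the generic fiber is isomorphic to the generic fiber of a representation $G\to\GL_{n,V}$ \cite[\S2.2]{serre}.
\end{enumerate}
\end{thm}

In (2), the map $d\tau:\fg(V)\to\Mat_m(V)$ is injective on the special fiber, so it is a split injection.

\begin{defn}
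Let $S$ be an integral scheme with function field $K$, and $X$ an algebraic space over $S$. A \emph{generic arc} in $X$ is a map $\Spec F[[\varpi]]\to X$ whose generic point lies over $\Spec K$. Its \emph{center} is the resulting $F$-point of $X$.
\end{defn}

\begin{lemma}\label{lemma arcs}
Assume $X$ is noetherian and flat over $S$.
\begin{enumerate}
\item After enlarging $F$, any $x\in X(F)$ is the center of a generic arc.
\item If $X$ is normal, a regular function on $X_K$ extends to $X$ as soon as its pullback along every generic arc lies in $F[[\varpi]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to an \'etale chart, we may assume $X$ is affine. By flatness its generic points lie over $\Spec K$. For (1), consider the local ring at $x$ of a reduced irreducible component through $x$. If it is a field, take the constant arc. Otherwise it is dominated by a discrete valuation ring with the same fraction field \cite[II.7.1.7]{ega}, whose completion is a power series ring by Cohen's theorem. For (2), use the arcs given by the completed local rings at the codimension one points.
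\end{proof}

\begin{cor}\label{cor fibers}
Let $G$ be a group space over a noetherian scheme $S$. If the fibers over the generic points of $S$ are affine, then all fibers are affine.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm dvr}(1) along generic arcs in the reduced irreducible components of $S$.
\end{proof}

\subsection{Characteristic polynomials}\label{sect charpoly}

Let $H$ be a linear algebraic group over $F$, not necessarily connected. For $g\in H(F)$, let $\Gamma(g)\subset F^\times$ be the set of eigenvalues of $g$ in all representations of $H$. Define $\Gamma(X)\subset F$ for $X\in\Lie H$ in the same way. Given a faithful representation, every other representation is a subquotient of a sum of tensor products of it and its dual. Hence $\Gamma(g)$ (resp.\ $\Gamma(X)$) is the multiplicative (resp.\ additive) group generated by the eigenvalues in any one faithful representation.

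We now fix the following setting, which remains in force until the end of \S\ref{sect normal}. Let $S=\Spec R$, where $R$ is a normal domain of finite type over $\Q$ with fraction field $K$. Let $G$ be a group space over $S$ with affine fibers, and choose a faithful representation $\rho:G_K\to\GL_{n,K}$. Let $\cQ\cong\Abb^n_S$ be the scheme of monic polynomials of degree $n$ in a variable $T$, and let $\cP\subset\cQ$ be the affine open subscheme where the constant term is invertible.

\begin{prop}\label{prop charpoly}
The characteristic polynomials of $\rho$ and $d\rho$ extend to $S$-morphisms
\[p:G\to\cP,\qquad q:\fg\to\cQ.\]
Moreover, if $x\in S(F)$ is the center of a generic arc, there is a representation $\rho_x:G_x\to\GL_{n,F}$ such that for all $g\in G_x(F)$ and $X\in\fg_x(F)$:
\begin{enumerate}
\item $p(g)$ and $q(X)$ are the characteristic polynomials of $\rho_x(g)$ and $d\rho_x(X)$;
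\item the roots of $p(g)$ generate $\Gamma(g)$, and the roots of $q(X)$ generate $\Gamma(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Spec V\to S$ be a generic arc, with $V=F[[\varpi]]$. By Theorem \ref{thm dvr}(3), a conjugate of $\rho$ extends to $\rho_V:G_V\to\GL_{n,V}$. Thus on $G(V)$ and $\fg(V)$ the characteristic polynomials have coefficients in $V$, and on $G(V)$ the constant term is a unit. Since $G$ and $\fg$ are smooth over $S$, they are normal, and Lemma \ref{lemma arcs}(2) gives $p$ and $q$.

Now let $x$ be the center of the arc, and let $\rho_x$ be the special fiber of $\rho_V$. The pullbacks of $p$ and $q$ agree with the characteristic polynomials of $\rho_V$ and $d\rho_V$ on the generic fiber, hence everywhere by flatness. This proves (1).

For (2), choose a faithful $\tau:G_V\to\GL_{m,V}$, and use smoothness to lift $g$ to $\tilde g\in G(V)$. As $\rho_V$ is faithful on the generic fiber, the eigenvalues of $\tau(\tilde g)$ are Laurent monomials in those of $\rho_V(\tilde g)$. All of these eigenvalues are units in some $F[[\varpi^{1/N}]]$. Reducing, we find that the eigenvalues of $\tau(g)$ are Laurent monomials in the roots of $p(g)$. Since $\tau$ is faithful on $G_x$, these roots generate $\Gamma(g)$. The argument for $X$ is the same, with $\Z$-linear combinations in place of monomials.
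\end{proof}

\subsection{Logarithms}

Let $\Gamma\subset F$ be an additive subgroup and $e:\Gamma\to F^\times$ an injective homomorphism. If $g$ is a matrix with eigenvalues in $e(\Gamma)$, we define $\log_eg$ to act on the generalized eigenspace of $e(\gamma)$ by
\[\gamma+\log\bigl(e(\gamma)^{-1}g\bigr).\]
If $X$ is a matrix with eigenvalues in $\Gamma$, we define $\exp_eX$ to act on the generalized eigenspace of $\gamma$ by $e(\gamma)\exp(X-\gamma)$. Both series are finite, and the two operations are mutually inverse.

\begin{lemma}\label{lemma tannaka}
For any linear algebraic group $H$ over $F$ there is a unique bijection
\[\log_e:\{g\in H(F):\Gamma(g)\subset e(\Gamma)\}\longrightarrow\{X\in\Lie H:\Gamma(X)\subset\Gamma\}\]
such that $d\sigma(\log_eg)=\log_e\sigma(g)$ for every representation $\sigma$ of $H$.
\end{lemma}

\begin{proof}
The operators $\log_e\sigma(g)$ commute with morphisms of representations. They satisfy the Leibniz rule on tensor products, as one checks on tensor products of generalized eigenspaces. By Tannakian reconstruction \cite[Proposition 2.8]{dm}, applied to points over the dual numbers, they come from a unique element of $\Lie H$. Similarly, the operators $\exp_ed\sigma(X)$ form a tensor automorphism of the forgetful functor, so they come from a unique element of $H(F)$. This gives the inverse.
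\end{proof}

We will use the following source of pairs $(\Gamma,e)$. Set
\[\Lambda:=\Q[[t_1,\dots,t_n]],\qquad M:=\Z t_1+\dots+\Z t_n\subset\Lambda.\]
Let $a:\Lambda\to F$ be any ring homomorphism; no continuity is assumed. For $u\in M$, the series $\exp(u)-1$ is $u$ times a unit of $\Lambda$. It follows that
\[e_a:a(M)\to F^\times,\qquad a(u)\mapsto a(\exp u)\]
is a well-defined injective homomorphism. We denote the associated maps by $\log_a$ and $\exp_a$. They are given by polynomials which do not depend on $a$:

\begin{lemma}\label{lemma poly}
For each $u=(u_1,\dots,u_m)\in M^m$ there are $\ell_u,\epsilon_u\in\Lambda[T]$ with the following properties, for every $a:\Lambda\to F$.
\begin{enumerate}
\item If $g\in\GL_m(F)$ has characteristic polynomial $\prod_i(T-a(\exp u_i))$, then $\log_ag=a(\ell_u)(g)$.
\item If $X\in\Mat_m(F)$ has characteristic polynomial $\prod_i(T-a(u_i))$, then $\exp_aX=a(\epsilon_u)(X)$.
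\end{enumerate}
For $t=(t_1,\dots,t_n)$, the coefficients of $\ell_t$ and $\epsilon_t$ are invariant under the symmetric group $\fS_n$.
\end{lemma}

\begin{proof}
The polynomial $\chi=\prod_i(T-\exp u_i)$ is distinguished in the variable $T-1$. Let $\ell_u$ be the remainder of $\log T\in\Lambda[[T-1]]$ under Weierstrass division by $\chi$.

Given $a$, we work over the complete local domain $\Lambda'=\Lambda/\ker a\subset F$. Let $\alpha=\exp u_i\in\Lambda'$ be a root of $\chi$, of multiplicity $r$. Since $\alpha-1$ lies in the maximal ideal, we have $\Lambda'[[T-1]]=\Lambda'[[T-\alpha]]$, and in this ring
\[\log T=u_i+\log\bigl(1+\alpha^{-1}(T-\alpha)\bigr).\]
Therefore $\ell_u$ equals the right-hand side in $\Lambda'[T]/(T-\alpha)^r$. Substituting for $T$ the restriction of $g$ to its generalized $\alpha$-eigenspace gives (1).

For (2), divide $\exp T\in\Lambda[[T]]$ by $\prod_i(T-u_i)$ and use $\exp T=\exp(u_i)\exp(T-u_i)$. The last claim follows from the uniqueness of the remainder.
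\end{proof}

\section{Affineness near the unipotent class}\label{sect log}

We keep the setting of \S\ref{sect charpoly}. Let
\[A:=R[[t_1,\dots,t_n]]^{\fS_n}.\]
This is the power series ring over $R$ in the elementary symmetric functions of the $t_i$, and equally in those of the $\exp(t_i)-1$. Thus the polynomials $\prod_i(T-\exp t_i)$ and $\prod_i(T-t_i)$ define maps
\[\Spec A\to\cP,\qquad\Spec A\to\cQ\]
which identify $A$ with the completions of $\O(\cP)$ and $\O(\cQ)$ along the sections $(T-1)^n$ and $T^n$, respectively. Set
\[\hat G:=G\times_{\cP}\Spec A,\qquad\hat\fg:=\fg\times_{\cQ}\Spec A.\]
These are ordinary algebraic spaces of finite type over $A$, not formal ones, and $\hat\fg$ is affine. The completion maps are regular by excellence \cite[IV.7.8.3]{ega}, so $\hat G$ and $\hat\fg$ are normal and flat over $S$.

The ring $\Lambda$ is the universal splitting algebra of $\prod_i(T-t_i)$ over $\Lambda^{\fS_n}\subset A$. For a point $a:A\to F$, the restriction of $a$ to $\Lambda^{\fS_n}$ therefore extends to $\Lambda$, uniquely up to permuting the $t_i$. So $\log_a$ and $\exp_a$ are well defined, and they are compatible with enlarging $F$.

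\begin{lemma}\label{lemma points}
Let $a$ be an $F$-point of $\Spec A$ whose image $x$ in $S$ is the center of a generic arc. Then $\log_a$ restricts to a bijection $\hat G_a(F)\to\hat\fg_a(F)$.
\end{lemma}

\begin{proof}
By definition,
\begin{align*}
\hat G_a(F)&=\{g\in G_x(F):p(g)=\textstyle\prod_i(T-a(\exp t_i))\},\\
\hat\fg_a(F)&=\{X\in\fg_x(F):q(X)=\textstyle\prod_i(T-a(t_i))\}.
\end{align*}
By Proposition \ref{prop charpoly}(2), these sets lie in the source and target of the bijection of Lemma \ref{lemma tannaka} for $H=G_x$. That bijection is compatible with $\rho_x$, so by Proposition \ref{prop charpoly}(1) it matches them up.
\end{proof}

These bijections fit together algebraically:

\begin{prop}\label{prop log}
There is an isomorphism $\log:\hat G\to\hat\fg$ over $A$.
\end{prop}

\begin{proof}
We construct the map over $K$, extend it over $S$, and then show that it is invertible.

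\subsubsection*{Step 1}
Using $\rho$ and $d\rho$, regard $\hat G_K$ and $\hat\fg_K$ as subschemes of the space of $n\times n$ matrices over $A\otimes_RK$. The polynomials $\ell_t,\epsilon_t\in A[T]$ define endomorphisms of this space. By Lemmas \ref{lemma poly} and \ref{lemma points}, they induce mutually inverse bijections between the geometric points of $\hat G_K$ and $\hat\fg_K$. Both schemes are reduced, so we obtain an isomorphism
\[\log:\hat G_K\to\hat\fg_K\]
which equals $\log_a$ on the fiber over each geometric point $a$.

\subsubsection*{Step 2}
Let $y:\Spec V\to\hat G$ be a generic arc, with $V=F[[\varpi]]$. It consists of a homomorphism $A\to V$ and an element $g\in G(V)$. Let $y_\eta$ be its generic point, and let $a:A\to F$ and $g_0\in G(F)$ be the components of its center. We claim that
\begin{equation}\label{eq claim}
\log(y_\eta)\text{ lies in }\fg(V)\text{ and reduces to }\log_ag_0.
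\end{equation}

After replacing $\varpi$ by a root, we may assume that $\Lambda^{\fS_n}\to V$ extends to $\Lambda\to V$. Choose a faithful $\tau:G_V\to\GL_{m,V}$. Because $\rho$ is faithful, the eigenvalues of $\tau(g)$ are Laurent monomials in the images of the $\exp t_i$. The characteristic polynomial of $\tau(g)$ is thus the image in $V[T]$ of $\prod_i(T-\exp u_i)$, for some $u\in M^m$. Lemmas \ref{lemma tannaka} and \ref{lemma poly}, applied at the geometric generic point of $\Spec V$, give
\[d\tau(\log y_\eta)=\ell_u(\tau(g)).\]
The right-hand side lies in $\Mat_m(V)$ and $d\tau$ is a split injection, so $\log(y_\eta)\in\fg(V)$. By the same two lemmas at the closed point, the right-hand side reduces to $d\tau(\log_ag_0)$. As $d\tau$ is injective on the special fiber, \eqref{eq claim} follows.

By Lemma \ref{lemma arcs}(2), $\log$ extends to an $S$-morphism $\hat G\to\fg$. The identity $q\circ\log=\prod_i(T-t_i)$ holds on $\hat G_K$, hence on $\hat G$ by flatness. We therefore have an $A$-morphism $\log:\hat G\to\hat\fg$.

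\subsubsection*{Step 3}
By Lemma \ref{lemma arcs}(1), any geometric point of $\hat G$ becomes the center of a generic arc after enlarging $F$. Its image under $\log$ is then given by $\log_a$, by \eqref{eq claim}. Injectivity and surjectivity on geometric points can be checked after enlarging $F$, so both follow from Lemma \ref{lemma points}.

In particular, $\log$ is separated and quasifinite. It restricts to an isomorphism $\hat G_K\to\hat\fg_K$, and these contain all the generic points of $\hat G$ and $\hat\fg$. Since $\hat G$ is reduced and $\hat\fg$ is normal, Zariski's main theorem shows that $\log$ is an open immersion. Being surjective, it is an isomorphism.
\end{proof}

\begin{cor}\label{cor nbhd}
There is an open neighborhood $U\subset\cP$ of the section $(T-1)^n$ such that $p^{-1}(U)\to U$ is affine.
\end{cor}

\begin{proof}
Let $I\subset\O(\cP)$ be the ideal of the section and set $B=(1+I)^{-1}\O(\cP)$. The map $B\to A$ is faithfully flat and $\hat G$ is affine, so $G\times_\cP\Spec B$ is affine by descent. By a limit argument, $p$ is affine over the locus where some element of $1+I$ is invertible.
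\end{proof}

\section{Proof of quasiaffineness}\label{sect proof}

\subsection{Normal bases}\label{sect normal}

We begin with an observation which holds over any base. The map $j:G\to\ol G$ is quasicompact and schematically dominant, and $G$ is separated over $S$. Hence an $S$-morphism from an open subscheme of $\ol G$ to $G$ is determined by its composition with $j$.

\begin{prop}\label{prop normal}
In the setting of \S\ref{sect charpoly}, some $\psi_k$ factors through $j$.
\end{prop}

\begin{proof}
The maps $p$ and $\psi_k$ induce $\ol p:\ol G\to\cP$ and $\ol\psi_k:\ol G\to\ol G$. Let $\theta_k:\cP\to\cP$ be the map which raises the roots of a polynomial to the $k$th power. We have $p\circ\psi_k=\theta_k\circ p$, since this is true on $G_K$. Therefore
\[\ol p\circ\ol\psi_k=\theta_k\circ\ol p.\]
Let $U$ be as in Corollary \ref{cor nbhd}. As $\cP$ is affine, we have $\ol G=\Spec_\cP p_*\O_G$, so $j$ is an isomorphism over $U$.

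We claim that the open sets $U_k:=\theta_k^{-1}(U)$ cover $\cP$. Take a geometric point of $\cP$ over $x\in S(F)$, with roots $\alpha=(\alpha_1,\dots,\alpha_n)\in\Gm^n(F)$. The Zariski closure of $\{\alpha^k:k\geq1\}$ is a closed subsemigroup of $\Gm^n$, hence a subgroup, so it contains $1$. The preimage of $U_x$ in $\Gm^n$ is an open neighborhood of $1$, and so it contains some $\alpha^k$. This proves the claim.

Choose a finite subcover $U_{k_1},\dots,U_{k_r}$ and let $k=k_1\cdots k_r$. The compositions
\[h_i:\ \ol p^{\,-1}(U_{k_i})\xrightarrow{\ \ol\psi_{k_i}\ }\ol p^{\,-1}(U)\xrightarrow{\ j^{-1}\ }p^{-1}(U)\xrightarrow{\ \psi_{k/k_i}\ }G\]
satisfy $h_i\circ j=\psi_k$. By the observation above they glue to a map $h:\ol G\to G$.
\end{proof}

\subsection{General case}\label{sect general}

The $\psi_k$ are $S$-morphisms with $\psi_k\circ\psi_l=\psi_{kl}$. For a coherent sheaf $\cF$ on $S$, they therefore act on $H^i(G,\pi^*\cF)$, functorially in $\cF$. Since $\pi$ is flat, a short exact sequence of coherent sheaves on $S$ yields a long exact sequence of these groups, and it is compatible with the $\psi_k^*$.

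\begin{lemma}\label{lemma kill}
Let $S$ be an affine scheme of finite type over $\Q$ and $G$ a group space over $S$ with affine fibers. For every coherent sheaf $\cF$ on $S$ there is a $k\geq1$ such that $\psi_k^*=0$ on $H^i(G,\pi^*\cF)$ for all $i>0$.
\end{lemma}

\begin{proof}
If $k$ works for $\cF'$ and $l$ works for $\cF''$, then $kl$ works for any extension of $\cF''$ by $\cF'$. By induction on the dimension of the support, we may thus assume that $\cF=\O_Z$ for an integral closed subscheme $Z\subset S$, and that the lemma holds for sheaves whose support has smaller dimension.

Let $Z'\to Z$ be the normalization. The conductor $\mathfrak c$ is a nonzero ideal of both $\O_Z$ and $\O_{Z'}$. The sheaf $\O_Z/\mathfrak c$ is covered by the induction hypothesis, so it suffices to treat $\mathfrak c$. We have
\[H^i(G,\pi^*\mathfrak c)=H^i(G_{Z'},\pi_{Z'}^*\mathfrak c),\]
compatibly with the power maps. By Proposition \ref{prop normal}, some power map of $G_{Z'}$ factors through an affine $Z'$-scheme, so it acts by zero for $i>0$.
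\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Part (1) is local on $S$. So is part (2) for quasicompact $S$, because $h$ is unique and $k$ can be replaced by any multiple. We may therefore assume $S=\Spec R$.

Then $G$ is the base change of a group space $G_0$ over a finitely generated $\Q$-subalgebra $R_0\subset R$. Every minimal prime of $R_0$ lies under a prime of $R$, so $G_0$ has affine fibers by Corollary \ref{cor fibers}. Quasiaffineness is preserved by base change. The same is true of (2), which just says that $\psi_k$ factors through some affine $S$-scheme. Thus we may assume that $R$ is of finite type over $\Q$.

\subsubsection*{Step 1}
Let $s\in S$ be a closed point with ideal $\mathfrak m$, and let $v_1,\dots,v_m$ generate the algebra $\O(G_s)$. Consider the exact sequence
\[\O(G)\to\O(G_s)\to H^1(G,\pi^*\mathfrak m).\]
By Lemma \ref{lemma kill} there is a $k$ such that all of the $\psi_k^*v_i$ lift to $\O(G)$. The lifts define a map $f=(f_1,\dots,f_m):G\to\Abb^m_S$.

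The differential of $\psi_k$ at the identity is multiplication by $k$, so $f$ is quasifinite at the identity of $G_s$. The quasifinite locus is open. After replacing $S$ by an affine neighborhood of $s$, the map $f$ is quasifinite along the whole identity section.

\subsubsection*{Step 2}
Choose an \'etale surjection $W\to G$ with $W$ affine. Since $W$ is flat over $S$, we have $\O(W\times_SG)=\O(W)\otimes_R\O(G)$. We can therefore write
\[f_i(w^{-1}g)=\sum_{l=1}^Nc_{il}(w)\,b_l(g),\qquad c_{il}\in\O(W),\quad b_l\in\O(G).\]
Let $b=(b_1,\dots,b_N):G\to\Abb^N_S$, and let $g,g'$ be geometric points with $b(g)=b(g')$. Choosing $w$ above $g$, we find $f(g^{-1}g')=f(1)$. The fiber of $b$ through $g$ is thus contained in the translate by $g$ of the fiber of $f$ through $1$, and so $g$ is an isolated point of it.

Hence $b$ is quasifinite. It is also separated, so it is quasiaffine by Zariski's main theorem. As $s$ was arbitrary, this proves (1).

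\subsubsection*{Step 3}
We now know that $G$ is a quasicompact open subscheme of $\ol G$. Write it as the complement of the common zero locus of $z_1,\dots,z_r\in\O(G)$. For each $k$, the functions $\psi_k^*z_i$ have no common zero on $G$, so their Koszul complex $C_k^\bullet$ is an exact complex of free $\O_G$-modules. The spectral sequence
\[E_1^{a,b}=H^b(G,C_k^a)\]
therefore converges to zero.

Take the colimit of these spectral sequences along the pullbacks by power maps, with the integers $k$ ordered by divisibility. By Lemma \ref{lemma kill}, only the row $b=0$ survives, so this row is exact. It is the Koszul complex of the $z_i$ in the ring $\varinjlim_k\O(G)$. Consequently, the $\psi_k^*z_i$ generate the unit ideal of $\O(G)$ for some $k$. This means that the induced map $\ol\psi_k:\ol G\to\ol G$ lands in $G$, which proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor stacks}]
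Since its inertia is flat and finitely presented, $\cX$ is a gerbe over an algebraic space $X$ \cite{stacks}. The diagonal factors as
\[\cX\to\cX\times_X\cX\to\cX\times\cX.\]
The first map is fppf locally the structure map of an automorphism group space, so it is quasiaffine by Theorem \ref{thm main} and descent. The second is a base change of the diagonal of $X$, so it is a monomorphism locally of finite type. It is quasicompact because the first map is surjective and $\cX$ is quasiseparated. By Zariski's main theorem it is quasiaffine as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor affine}]
The conditions are clearly necessary. For the converse we may assume $S$ is affine. Write $\psi_k=h\circ j$ as in Theorem \ref{thm main}. If $\psi_k$ is affine, then so is $j$, because $h$ is separated. Hence $G$ is affine. If $G$ is commutative with connected fibers, then $\psi_k$ is a surjective \'etale homomorphism. It is thus a torsor under $G[k]$, and is affine whenever $G[k]$ is.
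\end{proof}

\subsection{Examples}\label{sect examples}

Raynaud \cite[VII.3]{ray} constructed a smooth group scheme with connected fibers which is quasiaffine but not affine. If disconnected fibers are allowed, it is easy to see that even the flatness of the affine hull can fail.

\begin{eg}
Let $S=\Spec\Q[x,y,z]$, and let $\ol C\subset\Abb^2_S$ be the hypersurface $xu+yv=z$, so that $\ol C\cong\Abb^4$. Over the locus $(x,y)\neq(0,0)$ it restricts to a $\Ga$-torsor $C$. The union $G={\Ga}_{,S}\sqcup C$ is a smooth group scheme under the rules
\[\lambda\cdot c=c+\lambda,\qquad c\cdot\lambda=c-\lambda,\qquad c\cdot c'=c-c'\]
for $\lambda\in\Ga$ and $c,c'\in C$. The complement of $C$ in $\ol C$ has codimension two, so $\ol G={\Ga}_{,S}\sqcup\ol C$. Its fiber over the origin has dimension two, so $\ol G$ is not flat. In accordance with Theorem \ref{thm main}, $\psi_2$ extends to $\ol G$: it sends $\ol C$ to the identity section.
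\end{eg}

Finally, the theorem fails without flatness, even for schemes over a smooth surface.

\begin{eg}
Let $S=\Spec\Q[x,y]$ and let $S^\circ$ be the complement of the origin. In the group $(\Ga\rtimes\{\pm1\})_S$ of maps $w\mapsto\lambda\pm w$, consider the translations with $x\lambda=y\lambda=0$ and the reflections with $x\lambda=y$. Together they form a closed subgroup scheme $G_1$. Its restriction to $S^\circ$ is the open subgroup of $(\Z/2)_{S^\circ}$ whose nonidentity part is $\{x\neq0\}$.

Gluing $G_1$ to $(\Z/2)_{S^\circ}$ along this subgroup gives a group scheme $G$ of finite type over $S$ with affine fibers. Its nonidentity component is the blow-up of $S$ at the origin with one point of the exceptional curve removed. Thus $G$ is separated. Every regular function on that component is pulled back from $S$, so $G$ is not quasiaffine.
\end{eg}

\end{document}
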